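# Try-Once-Discard in Networked Control: Global Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The try-once-discard (TOD) protocol gives a shared channel to the control loops with the largest errors. Its optimality under a joint design of the scheduler, the estimators, and the controllers has been an open problem, because a loop that is not served can learn from that fact. We settle this problem for identical scalar or isotropic linear plants with symmetric unimodal noise. We treat both a central scheduler with unicast packets and a broadcast bus with distributed priority arbitration. In both architectures, and among all policies, TOD with linear predictors minimizes at every time the expectation of every symmetric non-decreasing function of the error norms. With certainty-equivalent control, it also minimizes the linear-quadratic cost. For heterogeneous plants on a bus, we prove that symmetric monotone priorities, linear predictors, and certainty-equivalent control lose nothing, and we find optimal priorities for two plants. Finally, we show that the optimal total error for $n$ scalar random walks sharing one packet per slot is asymptotic to $n^2\sigma^2/6$, one third of the error of round robin.

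**Keywords.** globally optimal solutions, networked control systems, priority arbitration, remote estimation, signaling, try-once-discard.

## 1. Introduction

When several feedback loops share one channel, some rule must decide which of them is served in each slot. The try-once-discard protocol of Walsh, Ye, and Bushnell [1], also called maximum-error-first, serves the loop whose receiver has the largest error. It can be run by a central scheduler. It can also be run on a bus such as CAN, where each sensor writes its error into the priority field of its packet.

The stability theory of TOD is well developed. Optimality is harder, since a scheduling decision that depends on data also conveys data. A receiver that is passed over learns something about its plant, and asymmetric priorities with nonlinear estimators might exploit this. The joint design is therefore a nonconvex team problem with a nonclassical information structure. We solve it for identical plants and show that such signaling gains nothing.

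### 1.1. Related Work

A first group of studies analyzes a given protocol. Walsh *et al.* [1] proved that TOD preserves stability when transmissions are frequent enough, and Nešić and Teel [2] obtained input-output stability for a class of protocols containing it. Mamduhi *et al.* [3] established stochastic stability for error-dependent priorities. Xia *et al.* [4] compared several schedulers, including maximum-error-first, for Gauss–Markov plants with estimators fixed in advance.

A second group optimizes the scheduler but restricts the estimators or the triggers. Molin *et al.* [5] derived priorities from a rollout approximation. Han *et al.* [6] used randomized triggers that keep the conditional laws Gaussian. Ornee and Sun [7] derived Whittle indices, and Hashemi and Maity [8] proposed receding-horizon and auction schedulers for linear predictors. Jiang *et al.* [9, Proposition 1] observed that serving the largest error is optimal for identical simple random walks when each receiver holds its last sample. Sun *et al.* [10] proved a stochastic ordering result of this kind for the age of information.

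A third group optimizes the trigger and the estimator jointly, for a single loop. Hajek *et al.* [11], Lipsa and Martins [12], and Nayyar *et al.* [13] proved by majorization that symmetric threshold policies are optimal for symmetric unimodal sources. Soleymani *et al.* [14] approached the control problem by removing the inputs from the arguments of the trigger and then constructing a symmetric trigger with the same probabilities of silence. Etcibasi *et al.* [15] recently studied separation for one loop with intermittent feedback.

For several loops, the closest joint optimality result is that of Vasconcelos *et al.* [16]. They took up the joint design for the model of [4] and solved it for sources that are independent over time, allowing unequal sources and an energy constraint. We know of no joint solution when the sources have memory, so that signaling can accumulate from slot to slot.

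### 1.2. Overview and Outline

Theorem 1 establishes global optimality of TOD for any number of identical plants, stable or unstable, and any number of packets per slot. In particular, it solves the joint design problem for identical Markov sources served by a central scheduler. Unlike [4–9], it places no restriction on the estimators, the controllers, or the contents of packets. Theorem 2 gives a separation principle for heterogeneous plants on a bus. Theorem 3 gives the optimal error of a large network of random walks.

The two architectures need different arguments. For the central scheduler, we fix one target time and propagate each receiver's guess for that time backward. This turns any estimator into a linear predictor with imperfect resets. For the bus, we symmetrize all sensors at once while preserving the law of everything they hear. This second argument uses the concentration comparison of [11–13], the two devices of [14] described above, and the rectangle property of communication protocols [17]. We prove the versions that we need.

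Section 2 formulates the problem, Section 3 contains the results and their proofs, and Section 4 concludes. Auxiliary lemmas are in the Appendix.

### 1.3. Preliminaries

We write $|x|$ for the Euclidean norm, $\mathcal B(r)$ for the closed ball of radius $r$ centered at the origin, and $\delta_0$ for the unit mass at the origin. For a Borel set $E\subset\mathbb R^d$ of finite volume, $E^*$ is the centered closed ball of the same volume, with $E^*=\{0\}$ if the volume is zero. The symmetric decreasing rearrangement of a function $f$ is $f^*$. A function of several variables is *non-decreasing* if it is so in each variable, and *symmetric* if it is invariant under permutations of the variables.

All spaces are standard Borel and all policies are Borel maps. Conditional laws are chosen to be Borel in all their parameters.

**Definition 1 (Unimodal laws).** A density on $\mathbb R^d$ is unimodal if it is a non-increasing function of $|x|$. A law is unimodal if it has such a density or equals $\delta_0$.

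**Definition 2 (Concentration order).** For a law $\pi$ and a unimodal law $\lambda$, we write $\pi\prec\lambda$ if $\pi(E)\le\lambda(E^*)$ for every Borel set $E$ of finite volume. In particular, $\pi\prec\delta_0$ for every $\pi$.

## 2. Scheduling and Control over a Shared Channel

Consider $n$ plants

$$x^i_{k+1}=A^i_kx^i_k+B^i_ku^i_k+w^i_k,\qquad k=0,\dots,N,\tag{1}$$

with $x^i_k,u^i_k,w^i_k\in\mathbb R^d$. Here $B^i_k$ is a scalar, and $A^i_k$ is a scalar $a^i_k\ge0$ times an orthogonal matrix. For convenience we set $w^i_{-1}=x^i_0$, $A^i_{-1}=0$, and $a^i_{-1}=0$. The vectors $w^i_k$, $k\ge-1$, are independent and have unimodal densities and finite second moments. For $d=1$, this covers every scalar plant with symmetric unimodal noise.

In slot $k$ the channel carries $m_k\in\{0,\dots,n\}$ packets, in one of two architectures.

- **Unicast.** A scheduler observes the histories of all plants. It selects at most $m_k$ controllers and sends each an arbitrary message. Every other controller receives the symbol $\varnothing$. Each controller knows only the symbols that it has received.
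- **Bus.** Sensor $i$ observes only plant $i$. Slot $k$ consists of $m_k$ rounds. In each round, every sensor forms a bid $b^i\in[0,\infty]$, and the lexicographically largest pair $(b^i,i)$ wins. The winner's index, its bid, and an arbitrary message of its choice are heard by all sensors and controllers. The sequence of these outcomes is the *transcript*. Bids and messages may depend on the sensor's own history and on the transcript. The controllers know the transcript.

All agents may use a common random seed. The scheduler and each sensor may also use a private seed. The seeds are independent of one another and of the noises.

After the transmissions of slot $k$, controller $i$ produces an input $u^i_k$ and an estimate $\hat x^i_k$ from its information. The error is $e^i_k=x^i_k-\hat x^i_k$. A choice of all these maps is an *admissible profile*. We seek to minimize the errors, and also the cost

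$$J=\sum_{i=1}^n\sum_{k=0}^N\mathsf E\big[Q^i_{k+1}|x^i_{k+1}|^2+R^i_k|u^i_k|^2\big],\tag{2}$$

where $Q^i_k\ge0$ and $R^i_k>0$ are scalars. The plants are *identical* if $a^i_k$, $B^i_k$, $Q^i_k$, $R^i_k$, and the law of $w^i_k$ do not depend on $i$.

**Remark 1.** The bus models bitwise arbitration on CAN, where only the winning identifier appears on the wire, as well as carrier sensing with backoff timers. Each architecture withholds some information, and this is necessary. If a scheduler saw all plants and were heard by all controllers, one packet could describe every state.

## 3. Global Optimality Analysis of Try-Once-Discard

We first define the policies that appear in the results. Omitting the index $i$, set $Q_0=0$, $S_{N+1}=Q_{N+1}$, and

$$\Lambda_k=R_k+B_k^2S_{k+1},\qquad L_k=\frac{B_kS_{k+1}}{\Lambda_k}A_k,\qquad \Gamma_k=\frac{a_k^2B_k^2S_{k+1}^2}{\Lambda_k},$$

$$S_k=Q_k+a_k^2S_{k+1}-\Gamma_k .$$

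The *certainty-equivalent* input is $u^i_k=-L^i_k\hat x^i_k$.

**Definition 3 (Linear predictors).** Each packet carries the current state of its plant. If plant $i$ is served in slot $k$, then $\hat x^i_k=x^i_k$. Otherwise $\hat x^i_k=A^i_{k-1}\hat x^i_{k-1}+B^i_{k-1}u^i_{k-1}$, read as $0$ for $k=0$. The *mismatch* $\varepsilon^i$ equals $A^i_{k-1}e^i_{k-1}+w^i_{k-1}$ at the start of slot $k$ and becomes $0$ when plant $i$ is served. At the end of the slot it equals $e^i_k$.

**Definition 4 (TOD and monotone profiles).** The TOD profile uses linear predictors and serves the $m_k$ plants with the largest $|\varepsilon^i|$. On the bus, it is realized by the bids $b^i=|\varepsilon^i|$. More generally, a bus profile is *monotone* if it uses linear predictors and each bid is a non-decreasing function of $|\varepsilon^i|$. This function may depend on the earlier winners, the earlier winning bids, and the common seed.

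**Theorem 1.** *Suppose that the plants are identical. In each of the two architectures, the following hold.*

(a) *For every time $T$ and every symmetric non-decreasing Borel function $\varphi\ge0$, the TOD profile minimizes $\mathsf E\,\varphi(|e^1_T|,\dots,|e^n_T|)$ over all admissible profiles.*

(b) *The TOD profile with certainty-equivalent inputs minimizes $J$ over all admissible profiles.*

**Theorem 2.** *Consider the bus, with plants that need not be identical.*

(a) *For every admissible profile, with errors $e^i_k$, there is a monotone profile, with errors $\tilde e^i_k$, whose sequence of winners and winning bids has the same law and which satisfies*

$$\mathsf E\,\varphi(|\tilde e^1_T|,\dots,|\tilde e^n_T|)\le\mathsf E\,\varphi(|e^1_T|,\dots,|e^n_T|)$$

*for every $T$ and every non-decreasing Borel function $\varphi\ge0$.*

(b) *The infimum of $J$ is unchanged if only monotone profiles with certainty-equivalent inputs are allowed.*

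(c) *Let $n=2$ and $m_k=1$. Fix a unit vector $\theta$, put $V_{N+1}=0$, and define*

$$V_k(z_1,z_2)=\Gamma^1_kz_1^2+\Gamma^2_kz_2^2+\mathsf E\min\big\{V_{k+1}(|a^1_kz_1\theta+w^1_k|,0),\;V_{k+1}(0,|a^2_kz_2\theta+w^2_k|)\big\}.$$

*Then the bids $b^1=V_k(|\varepsilon^1|,0)$ and $b^2=V_k(0,|\varepsilon^2|)$, with linear predictors and certainty-equivalent inputs, minimize $J$.*

**Remark 2.** The TOD profile depends on neither $T$ nor $\varphi$. It therefore minimizes the total error, the largest error, and the probability that a given number of errors exceed a given level. It is also optimal for discounted and long-run averages of these criteria. Capacities $m_k$ that are random and independent of the plants are covered by conditioning on them. Since Theorem 2 preserves the law of the winning bids, any price charged for them is preserved too.

For scalar Gaussian plants with noisy measurements, the local Kalman estimate obeys (1) with the scaled innovation as noise. Replacing the state by this estimate changes $J$ by a constant. The statements about $J$ thus extend to output feedback, with identical sensors in Theorem 1.

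We prove Theorem 2 first. Throughout, $\xi^i_k=A^i_{k-1}\xi^i_{k-1}+w^i_{k-1}$, with $\xi^i_{-1}=0$, denotes the state of plant $i$ under zero inputs. The difference $x^i_k-\xi^i_k$ is a function of past inputs and is known to controller $i$.

*Proof of Theorem 2.* We show that the sensors remain independent given the transcript, and we bound the conditional law of each state by a unimodal law. We then construct a monotone profile whose mismatches have exactly these laws.

Fix an admissible profile and condition on its common seed. We regard the start of each slot as an entry of the transcript, and we ignore null sets of transcripts. Let $\omega^i_k$ consist of the private seed of sensor $i$ and $w^i_{-1},\dots,w^i_{k-1}$.

The inputs are functions of the transcript. Hence, in a round of slot $k$ that follows the transcript $h$, the bid and the message of sensor $i$ are functions $\beta^i_h$ and $\psi^i_h$ of $\omega^i_k$. Likewise, at the end of slot $k$ we have $e^i_k=\xi^i_k-c^i_k(h)$ for some function $c^i_k$.

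*First step: conditional independence.* We claim that, given $h$, the variables $\omega^i_k$ are independent. Denote their conditional laws by $P^i_h$. The claim holds initially. It is preserved at the start of a slot, which appends an independent noise to each variable.

Suppose that it holds before a round. Let $\nu^i_h$ be the law of $(\beta^i_h,\psi^i_h)$ under $P^i_h$, and put

$$\alpha^i_h(b,j)=P^i_h\{(\beta^i_h,i)<(b,j)\}.$$

The outcome $o=(j,b,y)$, consisting of the winner, its bid, and its message, has the conditional law

$$K_h(j,db,dy)=\nu^j_h(db,dy)\prod_{i\ne j}\alpha^i_h(b,j).\tag{3}$$

Let $P^j_{ho}$ be $P^j_h$ conditioned on $(\beta^j_h,\psi^j_h)=(b,y)$. For $i\ne j$, let $P^i_{ho}$ be $P^i_h$ conditioned on $\{(\beta^i_h,i)<(b,j)\}$. By (3), this event has positive probability for almost every $o$. For bounded Borel functions $g,f^1,\dots,f^n$, Fubini's theorem gives

$$\begin{aligned}
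\mathsf E\Big[g(o)\prod_if^i(\omega^i_k)\,\Big|\,h\Big]
&=\sum_j\int g(j,\beta^j_h,\psi^j_h)\,f^j\prod_{i\ne j}\Big(\int f^i\,\mathbf 1_{\{(\beta^i_h,i)<(\beta^j_h,j)\}}\,dP^i_h\Big)dP^j_h\\
&=\int g(o)\prod_i\Big(\int f^i\,dP^i_{ho}\Big)K_h(do).
\end{aligned}\tag{4}$$

This proves the claim after the round.

*Second step: unimodal comparison laws.* Starting from $\delta_0$, define laws $\lambda^i_h$ by three rules.

1. At the start of slot $k$, replace $\lambda^i_h$ by the law of $A^i_{k-1}X+w^i_{k-1}$, where $X\sim\lambda^i_h$ is independent of the noise.
2. After an outcome $o=(j,b,y)$, set $\lambda^j_{ho}=\delta_0$.
3. For $i\ne j$, let $\lambda^i_{ho}$ be $\lambda^i_h$ conditioned on a centered ball of mass $\alpha^i_h(b,j)$. If this mass is $1$, or if $\lambda^i_h=\delta_0$, leave the law unchanged.

Let $\pi^i_h$ be the law of $\xi^i_k$ under $P^i_h$. By induction, $\lambda^i_h$ is unimodal and

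$$\pi^i_h\prec\lambda^i_h.\tag{5}$$

Indeed, rule 1 preserves (5) by Lemma 2(b), and rule 2 does so trivially. For a loser, $\pi^i_{ho}\le\pi^i_h/\alpha^i_h(b,j)$, so rule 3 preserves (5) by Lemma 2(a).

*Third step: the monotone profile.* The new profile uses linear predictors, and all agents maintain a *virtual* transcript $h$. Let $q^i_h$ be the quantile function of $\beta^i_h$ under $P^i_h$. In each round, sensor $i$ computes

$$U^i=\lambda^i_h\big(\mathcal B(|\varepsilon^i|)\big)$$

and bids $q^i_h(U^i)$. If $\lambda^i_h=\delta_0$, then $U^i$ is instead a fresh uniform variable from the common seed.

The winner $j$ transmits its state. Having heard $j$ and the winning bid $b$, all agents use a fresh part of the common seed to draw $y$ from $\nu^j_h(dy\mid b)$. They append $(j,b,y)$ to $h$. This profile is monotone.

We claim that the virtual transcript has the law of the original transcript, and that given $h$ the mismatches $\varepsilon^i$ are independent with laws $\lambda^i_h$. At the start of a slot, the claim is preserved by rule 1 and Definition 3.

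Suppose that it holds before a round. Given $h$, the pairs $(\varepsilon^i,U^i)$ are independent and each $U^i$ is uniform. The new bids are thus independent and have the same laws as the original bids. Consequently, the virtual outcome has the law (3).

The computation (4) now shows that the mismatches remain independent given the outcome. It also shows that the law of a loser is conditioned on the event

$$\{(q^i_h(U^i),i)<(b,j)\}.$$

This event has probability $\alpha^i_h(b,j)$. Since $q^i_h$ is non-decreasing, it coincides with $\{U^i<\alpha^i_h(b,j)\}$ up to a null set. When $\lambda^i_h$ has a density, this is the event that $\varepsilon^i$ lies in the ball of rule 3. When $\lambda^i_h=\delta_0$, the mismatch stays zero. The mismatch of the winner becomes zero, as in rule 2. The claim follows.

*Final step: comparison.* Let $h$ be the transcript at the end of slot $T$. In both systems, the errors are independent given $h$. By (5), for every $r\ge0$,

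$$\mathsf P(|e^i_T|\le r\mid h)=\pi^i_h\big(c^i_T(h)+\mathcal B(r)\big)\le\lambda^i_h(\mathcal B(r))=\mathsf P(|\tilde e^i_T|\le r\mid h).$$

Hence the conditional expectation of any non-decreasing $\varphi$ is no larger in the new system. Integrating over the common law of $h$ proves (a). Part (b) follows from Lemma 4 and from (a) with $\varphi(z)=\sum_i\Gamma^i_Tz_i^2$, summed over $T$.

For (c), consider any monotone profile. Given the whole past, the next mismatch norms are independent and distributed as $|a^i_kz_i\theta+w^i_k|$, where $z_i=|e^i_k|$. Exactly one of them is then reset to zero. Backward induction gives

$$\sum_{i,k}\Gamma^i_k\,\mathsf E|e^i_k|^2\ge\mathsf E\min\{V_0(|x^1_0|,0),V_0(0,|x^2_0|)\}.$$

Equality holds if each slot serves the plant whose omission gives the larger value of $V_k$. The stated bids do exactly this, and they are monotone by Lemma 1. Part (b) and Lemma 4 complete the proof. ∎

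*Proof of Theorem 1.* The TOD profile is admissible in both architectures. Fix $T$ and a competing profile. We reduce each architecture to Lemma 3, which says that TOD is best among systems that may alter at most $m_k$ error norms in slot $k$.

*First step: the bus.* By Theorem 2(a), we may assume that the competitor is monotone. Put

$$s^i_k=A^i_{k-1}e^i_{k-1},\qquad Z^i_k=|s^i_k+w^i_{k-1}|,\qquad Y^i_k=|e^i_k|.$$

The hypotheses of Lemma 3 hold, and (a) follows.

*Second step: unicast.* Let $y^i_k$ be the symbol received by controller $i$ in slot $k$. Suppressing the common seed, we can write

$$e^i_T=\xi^i_T-c^i(y^i_0,\dots,y^i_T)$$

for some function $c^i$. For $-1\le k\le T$, define

$$c^i_k=c^i(y^i_0,\dots,y^i_k,\varnothing,\dots,\varnothing).$$

This is the guess that controller $i$ would make at time $T$ if it received nothing after slot $k$. It is known at time $k$, and $c^i_k=c^i_{k-1}$ unless plant $i$ is served in slot $k$.

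We propagate this guess backward through the dynamics. Let $M^i_T=I$. For $k<T$, let $M^i_k=(A^i_k)^{-1}M^i_{k+1}$ if $a_k>0$, and $M^i_k=0$ otherwise. Put

$$Z^i_k=|\xi^i_k-M^i_kc^i_{k-1}|,\qquad Y^i_k=|\xi^i_k-M^i_kc^i_k|.$$

Then $Y^i_k=Z^i_k$ for all but at most $m_k$ indices. Moreover, $Z^i_k=|s^i_k+w^i_{k-1}|$, where

$$s^i_k=A^i_{k-1}\xi^i_{k-1}-M^i_kc^i_{k-1}$$

is known at time $k-1$. If $a_{k-1}>0$, then

$$s^i_k=A^i_{k-1}(\xi^i_{k-1}-M^i_{k-1}c^i_{k-1}),$$

so $|s^i_k|=a_{k-1}Y^i_{k-1}$. If $a_{k-1}=0$, the inequality $|s^i_k|\ge a_{k-1}Y^i_{k-1}$ is trivial. Lemma 3 applies, and $Y^i_T=|e^i_T|$. This proves (a).

*Final step: control.* The weights $\Gamma^i_k$ do not depend on $i$. By (a) with $\varphi(z)=\sum_iz_i^2$, the TOD profile minimizes $\sum_i\Gamma^i_k\mathsf E|e^i_k|^2$ for every $k$ simultaneously. Lemma 4 gives (b). ∎

Our last result evaluates the optimum in a large network. Let $D_k=\sum_i\mathsf E|e^i_k|^2$ under TOD. By Theorem 1, this is the least total mean-square error at time $k$ in either architecture.

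**Theorem 3.** *Suppose that the plants are identical, that $a_k=1$ and $m_k=1$ for all $k\ge0$, and that the noises $w^i_k$, $k\ge0$, have one law, independent of $n$. Let $\sigma^2=\mathsf E|w^i_k|^2$ and $\kappa=2+4/d$. Assume that $\mu_4=\mathsf E|w^i_k|^4$ and $\mathsf E|x^i_0|^4$ are finite. Then*

$$\frac{n^2\sigma^4-n\mu_4}{\kappa\sigma^2}\le\liminf_{K\to\infty}\frac1K\sum_{k<K}D_k\le\limsup_{k\to\infty}D_k\le(1+o(1))\frac{n^2\sigma^2}{\kappa},$$

*where $o(1)\to0$ as $n\to\infty$.*

**Remark 3.** Round robin has total error $n(n-1)\sigma^2/2$. For scalar plants, the optimal error is therefore asymptotically smaller by a factor of three. This is the factor found by Åström and Bernhardsson [18] for a single loop with an average rate constraint. It survives the constraint of one packet per slot, and signaling cannot increase it. The fourth-moment argument below is a discrete form of one used for Wiener sampling [19].

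*Proof.* The law of the error norms under TOD does not depend on the inputs or on the orthogonal factors. We thus take zero inputs and $A^i_k=I$ for $k\ge0$. For any rotation-invariant vector $w$ and any fixed $z$,

$$\mathsf E|z+w|^2=|z|^2+\mathsf E|w|^2,\qquad \mathsf E|z+w|^4=|z|^4+\kappa|z|^2\,\mathsf E|w|^2+\mathsf E|w|^4.\tag{6}$$

*First step: the lower bound.* Let $\zeta_k$ be the largest mismatch norm at the start of slot $k$, and let $G_k=\sum_i\mathsf E|e^i_k|^4$. By (6),

$$D_k=D_{k-1}+n\sigma^2-\mathsf E\zeta_k^2,\qquad G_k=G_{k-1}+\kappa\sigma^2D_{k-1}+n\mu_4-\mathsf E\zeta_k^4.$$

Both sequences are bounded, because by Theorem 1 they do not exceed their values under round robin. The time average of $\mathsf E\zeta_k^2$ therefore tends to $n\sigma^2$. By Jensen's inequality, the time average of $\mathsf E\zeta_k^4$ has lower limit at least $n^2\sigma^4$. Averaging the second recursion gives the lower bound.

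*Second step: a comparison profile.* By Theorem 1, it suffices to construct, for each large $T$, a unicast profile with a small error at time $T$. Fix $\eta\in(0,1)$ and $C\ge1$, and set

$$\ell=\lceil n^{2/3}\rceil,\qquad F=\lceil Cn/\ell\rceil,\qquad \rho^2=(1+\eta)n\sigma^2,\qquad t_f=T-(F+1-f)\ell.$$

In the $n$ slots ending at $t_0$, each controller is sent its current state once.

For each plant, the scheduler runs a chain $v_0,\dots,v_F$, where we omit the index $i$. Let $\Delta_f=x_{t_f}-x_{t_{f-1}}$. If $|v_{f-1}+\Delta_f|\le\rho$, then $v_f=v_{f-1}+\Delta_f$. Otherwise $v_f=0$ and the plant makes a *request* at $f$. The chain regenerates at each request, and the time between requests has a geometric tail. It therefore has a stationary law, from which the scheduler draws $v_0$, independently for each plant.

If there are at most $\ell$ requests at $f$, the corresponding samples $x_{t_f}$ are delivered in slots $t_f+1,\dots,t_{f+1}$. Otherwise an *overflow* occurs and none is delivered. Each controller estimates its state by the last sample that it received.

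Let $X=v_0+\Delta_1$ and $p=\mathsf P(|X|>\rho)$. Stationarity and (6) give

$$\mathsf E\big[|X|^2;|X|>\rho\big]=\ell\sigma^2,\qquad \mathsf E\big[|X|^4;|X|>\rho\big]=\kappa\ell\sigma^2\,\mathsf E|v_0|^2+\mathsf E|\Delta_1|^4.$$

The first identity yields $p\le\ell\sigma^2/\rho^2$. Since $|v_0|\le\rho$ and $\mathsf E|\Delta_1|^4=O(\ell^2)$, Minkowski's inequality gives

$$\mathsf E\big[|X|^4;|X|>\rho\big]^{1/4}\le\rho p^{1/4}+O(\sqrt\ell)\le(1+o(1))(\rho^2\ell\sigma^2)^{1/4}.$$

The second identity then yields $\mathsf E|v_0|^2\le(1+o(1))\rho^2/\kappa$.

The number of requests at a given $f$ is binomial with mean at most $\ell/(1+\eta)$. By Chebyshev's inequality and a union bound, the probability of any overflow is at most $4F/(\eta^2\ell)$, which tends to zero.

*Final step: the error at time $T$.* For a given plant, we distinguish three cases.

1. There is no overflow and the plant makes a request. Then $e_T=v_F+x_T-x_{t_F}$. This case contributes at most $\mathsf E|v_0|^2+\ell\sigma^2$ to $\mathsf E|e_T|^2$.
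2. The plant makes no request. Then $|x_{t_F}-x_{t_0}|\le2\rho$, so $|e_T|$ is at most $2\rho$ plus the norms of two increments over at most $n$ slots each. The $L^4$ norm of this bound is at most $c\sqrt n$, with $c$ independent of $n$, $\eta$, and $C$. By the central limit theorem, $\mathsf P(|x_{t_F}-x_{t_0}|\le2\rho)$ tends to a number $p_C$, and $p_C\to0$ as $C\to\infty$. By the Cauchy–Schwarz inequality, this case contributes at most $c^2n\sqrt{p_C}+o(n)$.
3. An overflow occurs. We always have $|e_T|\le\max_{j\le H}|x_T-x_{T-j}|$, where $H=(F+1)\ell+n$. By Doob's inequality, this maximum has $L^4$ norm $O(\sqrt n)$ for fixed $C$. This case contributes $o(n)$.

These bounds are uniform in $T\ge H$. Summing over the plants gives

$$\limsup_{T\to\infty}D_T\le n^2\big[(1+\eta)\sigma^2/\kappa+c^2\sqrt{p_C}+o(1)\big].$$

Letting $n\to\infty$, then $C\to\infty$, and then $\eta\to0$ completes the proof. ∎

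## 4. Conclusion

For identical scalar or isotropic plants, try-once-discard with linear predictors and certainty-equivalent control is globally optimal, both with a central scheduler and on a priority bus. On the bus, symmetric monotone priorities remain sufficient when the plants differ. Our results do not cover general matrix dynamics, heterogeneous plants in the unicast architecture, or channels on which collisions are observed.

## Appendix

The first two lemmas are standard consequences of rearrangement theory; compare [11–13]. We use the Riesz inequality [20, Theorem 3.7]: for non-negative Borel functions $f,g,p$ on $\mathbb R^d$ that vanish at infinity,

$$\iint p(x)f(y-x)g(y)\,dx\,dy\le\iint p^*(x)f^*(y-x)g^*(y)\,dx\,dy.$$

**Lemma 1.** *If $w$ has a unimodal density, then $\mathsf P(|x+w|\le r)$ is a non-increasing function of $|x|$. The convolution of two unimodal densities is unimodal.*

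*Proof.* A unimodal density is, almost everywhere, a mixture of indicators of centered balls. The volume of $\mathcal B(r)\cap(x+\mathcal B(r'))$ is a non-increasing function of $|x|$. Both claims follow by integration. ∎

**Lemma 2.** *Let $\pi\prec\lambda$.*

(a) *Suppose that $\lambda$ has a density, that $0<\alpha\le1$, and that $\pi'\le\pi/\alpha$ is a law. Let $\lambda'$ be $\lambda$ conditioned on a centered ball of mass $\alpha$, with $\lambda'=\lambda$ if $\alpha=1$. Then $\lambda'$ is unimodal and $\pi'\prec\lambda'$.*

(b) *Let $X\sim\pi$ and $\tilde X\sim\lambda$. Let $w$ be independent of both, with a unimodal density $f$, and let $A$ be a multiple of an orthogonal matrix. Then $A\tilde X+w$ has a unimodal density, and the laws of $AX+w$ and $A\tilde X+w$ are related by $\prec$.*

*Proof.* In (a), restricting to a centered ball preserves unimodality, and

$$\pi'(E)\le\min\{1,\lambda(E^*)/\alpha\}=\lambda'(E^*).$$

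In (b), unimodality follows from Lemma 1. If $A=0$ or $\lambda=\delta_0$, then

$$\mathsf P(AX+w\in E)\le\sup_x\mathsf P(w\in E-x)\le\mathsf P(w\in E^*),$$

which is the claim.

Otherwise we may take $A=I$, since $A$ maps centered balls to centered balls and scales all volumes equally. The relation $\pi\prec\lambda$ implies that $\pi$ vanishes on null sets, so it has a density $p$. It also implies that $\int_{\mathcal B(r)}p^*\le\lambda(\mathcal B(r))$ for all $r$.

By Lemma 1, the function $G(x)=\mathsf P(x+w\in E^*)$ is a mixture of indicators of centered balls. The Riesz inequality with $g=\mathbf 1_E$ therefore gives

$$\mathsf P(X+w\in E)\le\int p^*G\le\int G\,d\lambda=\mathsf P(\tilde X+w\in E^*).\qquad∎$$

The next lemma is a backward induction of the kind used in [9]. It compares ordered vectors as in [10], and it allows arbitrary values at resets.

**Lemma 3.** *Suppose that the plants are identical. Let $\mathcal F_k$ be generated by all seeds and all $w^i_t$ with $t<k$. For $0\le k\le T$, let $Z_k$ and $Y_k$ be $\mathcal F_k$-measurable vectors in $[0,\infty)^n$, and let $Y_{-1}=0$. Assume that:*

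(i) *$Z^i_k=|s^i_k+w^i_{k-1}|$, where $s^i_k$ is $\mathcal F_{k-1}$-measurable and $|s^i_k|\ge a_{k-1}Y^i_{k-1}$;*

(ii) *$Y^i_k=Z^i_k$ for all but at most $m_k$ indices $i$.*

*Then, for every symmetric non-decreasing Borel function $\varphi\ge0$, the value $\mathsf E\varphi(Y_T)$ is at least the value of $\mathsf E\varphi(|e^1_T|,\dots,|e^n_T|)$ under TOD.*

*Proof.* Let $\Pi_kz$ be the vector $z$ with its $m_k$ largest entries replaced by zero. Fix a unit vector $\theta$. Define functions with values in $[0,\infty]$ by $W_T=\varphi$ and

$$\bar W_k(z)=W_k(\Pi_kz),\qquad W_{k-1}(z)=\mathsf E\,\bar W_k\big((|a_{k-1}z_i\theta+w^i_{k-1}|)_{i=1}^n\big).$$

All of them are symmetric and non-decreasing. For $\bar W_k$, this holds because the ordered entries of $z$ are non-decreasing in $z$. For $W_{k-1}$, it follows from Lemma 1, since the noises are independent and identically distributed across plants.

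By (ii), $Y_k$ retains at least $n-m_k$ entries of $Z_k$. Its ordered entries are thus at least those of $\Pi_kZ_k$, so $W_k(Y_k)\ge\bar W_k(Z_k)$. By (i) and Lemma 1,

$$\mathsf E[\bar W_k(Z_k)\mid\mathcal F_{k-1}]\ge W_{k-1}(Y_{k-1}).$$

Iterating gives $\mathsf E\varphi(Y_T)\ge W_{-1}(0)$. Under TOD, every inequality is an equality. ∎

**Lemma 4.** *Let $J_0=\sum_i\sum_{k=-1}^NS^i_{k+1}\mathsf E|w^i_k|^2$. In any admissible profile, the estimates can be redefined, without changing anything else, so that*

$$J\ge J_0+\sum_{i=1}^n\sum_{k=0}^N\Gamma^i_k\,\mathsf E|e^i_k|^2.$$

*For linear predictors with certainty-equivalent inputs, equality holds without redefinition.*

*Proof.* If $J=\infty$, the inequality is trivial. Otherwise all inputs and states are square integrable. Omitting $i$, we have

$$S_{k+1}|A_kx+B_ku|^2+R_k|u|^2=\Lambda_k|u+L_kx|^2+(S_k-Q_k)|x|^2.$$

The noise $w_k$ has mean zero and is independent of $(x_k,u_k)$. Taking expectations and summing gives

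$$J=J_0+\sum_{i,k}\Lambda^i_k\,\mathsf E|u^i_k+L^i_kx^i_k|^2.$$

If $L^i_k=0$, then $\Gamma^i_k=0$. Otherwise $L^i_k$ is invertible, and the estimate $\hat x^i_k=-(L^i_k)^{-1}u^i_k$ makes the corresponding term equal to $\Gamma^i_k\mathsf E|e^i_k|^2$. Under certainty-equivalent inputs, every term has this value. ∎
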